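# Weak order 1/2 for kinetic SDEs at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao, Lê and Ling proved that a tamed Euler scheme for kinetic SDEs has weak order 1/2 when the drift lies in a strictly subcritical Lebesgue space. We prove the same order for scaling-critical drifts, including critical mixed Lebesgue drifts of any size and small Hardy-type drifts. The result is a pointwise bound on the density error. Order 1/2 holds for almost every starting point, and every smaller order holds for all starting points. An example shows that the exceptional set cannot be removed. For subcritical drifts we determine the optimal order in every mixed Lebesgue norm, with matching lower bounds.

## 1. Introduction

### 1.1 Setting and known results

On $[0,1]$, consider $Z=(X,V)\in\mathbb R^d\times\mathbb R^d$ solving
$$dX_t=V_t\,dt,\qquad dV_t=b(t,Z_t)\,dt+dW_t,\qquad Z_0=z_0. \tag{1.1}$$
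Put $\Gamma_t(x,v)=(x+tv,v)$, $h=1/n$ and $\underline t=\lfloor nt\rfloor/n$. For a bounded Borel approximation $b_n$ of $b$, the scheme of [HLL] is
$$dX^n_t=V^n_t\,dt,\qquad dV^n_t=b_n(t,\Gamma_{t-\underline t}Z^n_{\underline t})\,dt+dW_t,\qquad Z^n_0=z_0. \tag{1.2}$$
The basic example is the truncation
$$b_n=b\,\min(1,L\sqrt n/|b|),\qquad L>0. \tag{1.3}$$
Let $\rho_t,\rho^n_t$ be the densities of $Z_t,Z^n_t$. For $\mathbf p=(p_x,p_v)$, let $\|\cdot\|_{\mathbf p}$ be the norm of $\mathbb L^{\mathbf p}=L^{p_v}_vL^{p_x}_x$, and put $\gamma(\mathbf p)=3d/p_x+d/p_v$. A prime on an exponent denotes its conjugate. The space $L^{p_t}_t\mathbb L^{\mathbf p}$ is *critical* when $2/p_t+\gamma(\mathbf p)=1$.

Hao, Lê and Ling work under the following hypothesis.

**(H)** We have $\mathbf p\in[2,\infty]^2$ and $\gamma:=\gamma(\mathbf p)<1$. For some $\zeta\in[0,\frac12]$, $\vartheta>0$, $\delta_0\in(1,2)$ and $K<\infty$,
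$$\|b(t)\|_{\mathbf p}+\|b_n(t)\|_{\mathbf p}\le K,\qquad \|b(t)-b_n(t)\|_{\mathbb B^{-\delta_0,1}_{\mathbf p}}\le Kn^{-\vartheta\delta_0},\qquad \sup_{t\le h,\,z}|b_n|\le Kn^\zeta .$$

Here $\|f\|_{\mathbb B^{-\delta_0,1}_{\mathbf p}}=\sum_{j\ge0}2^{-j\delta_0}\|\mathcal R_jf\|_{\mathbf p}$, and the $\mathcal R_j$ are the Littlewood–Paley blocks for the dilations $(2^{3j}x,2^jv)$. Set
$$\varepsilon=n^{-(\vartheta\wedge1/2)},\qquad \mu=\zeta\vee(\gamma/2).$$
Under (H) and a further condition forcing $\sup|b_n|=o(\sqrt n)$, [HLL, Theorem 1.3] states that
$$\|\rho_t-\rho^n_t\|_{\mathbf m}\le C\varepsilon\,t^{-\mu-\gamma/2}\qquad\text{for }\mathbf m\le\mathbf p'. \tag{1.4}$$

For the nondegenerate equation $dV=b(t,V)dt+dW$, the following is known. The first three results concern time-randomized schemes.

- For bounded $b$, Bencheikh and Jourdain [BJ] obtain order $1/2$ in total variation.
- For $b\in L^{p_t}_tL^p$ with $2/p_t+d/p<1$, Jourdain and Menozzi [JM1] obtain pointwise order $\frac12(1-2/p_t-d/p)$.
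- In the same class with $p\ge2$, they obtain in [JM2] order $\frac12-\frac1{p_t}$ in $L^m$, for $p'\le m\le p$ with $2/p_t+d/m'\le1$.
- Lê and Ling [LL] obtain strong order $1/2$, up to a logarithm, for subcritical drifts.

Jabir, Kinzebulatov and Yue [JKY] recently proved weak existence and conditional uniqueness for (1.1) when $b$ is the sum of a bounded drift and a small critical Morrey drift. They also showed that smallness is necessary. I know of no earlier Euler convergence rate for general critical Lebesgue or Morrey drifts, even in the nondegenerate case.

### 1.2 Critical drifts

Extend $b$ by zero outside $t\in[0,1]$. Put $|z|_\tau=\tau^{-3/2}|x|+\tau^{-1/2}|v|$ and
$$Q_R(t,z)=\{(s,z'):|s-t|<R^2,\ |\Gamma_{t-s}z'-z|_{R^2}<1\}.$$
Write $\operatorname{av}_Q$ for the average over $Q$. For $r\in(1,\infty)$ and $\xi=(t,z)$, define
$$[b]_{r,R_0}=\sup_{\xi,\ R\le R_0}R\big(\operatorname{av}_{Q_R(\xi)}|b|^r\big)^{1/r},\qquad b^*_R(\xi)=\sup_{R'\ge R}\big(\operatorname{av}_{Q_{R'}(\xi)}|b|^r\big)^{1/r},$$
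$$b^*=\sup_{R>0}b^*_R,\qquad \mathcal D(z_0)=\int_0^1b^*_R(0,z_0)\,dR.$$
Fix any $N\ge4d+3$, and let $q_t(z)=t^{-2d}(1+|z-\Gamma_tz_0|_t)^{-N}$.

**Theorem 1.** Let $\sigma\in(0,1]$, $\theta>0$ and $r>1+\sigma+\theta$, and let $b_n$ be given by (1.3). There is $\kappa=\kappa(d,r,\sigma,\theta,N,L\vee1)>0$ such that the following holds whenever $[b]_{r,R_0}\le\kappa$ for some $R_0\in(0,1]$.

For every $z_0$, equation (1.1) has a weak solution with
$$\rho_t\le Cq_t(1+\sqrt t\,b^*)^\theta\quad\text{for a.e. }(t,z). \tag{1.5}$$
Take any such solution. If $\sigma=1$, assume in (a) and (b) that $\mathcal D(z_0)<\infty$.

**(a)** For all $n$ and a.e. $(t,z)$,
$$|\rho_t(z)-\rho^n_t(z)|\le C\,(nt)^{-\sigma/2}\big(1+\sqrt t\,b^*(t,z)\big)^{\sigma+\theta}q_t(z).$$
In particular, $\|\rho_t-\rho^n_t\|_{L^1}=O(n^{-\sigma/2})$ for a.e. $t$.

**(b)** Suppose in addition that
$$\sup_{t,z}\ \sup_{R\le1}R^{r-4d}\int_{|z'-z|_{R^2}<1}|b(t,z')|^r\,dz'<\infty. \tag{S}$$
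Then for every $t\in(0,1]$ and $1\le m<r/(1+\theta)$,
$$\|\rho_t-\rho^n_t\|_{L^m}\le C\,(nt)^{-\sigma/2}\,t^{-2d/m'}.$$

**(c)** If $r>2$, then $\mathcal D(z_0)<\infty$ for a.e. $z_0$.

The constants $C$ do not depend on $n$ or $t$. They depend on $z_0$ only when $\sigma=1$, and then only through $\mathcal D(z_0)$.

By (a), all solutions satisfying (1.5) have the same marginals.

**Examples.** Each time slice of $Q_R$ lies in a translate of $\{|x|<2R^3,\ |v|<R\}$. Hölder's inequality and direct integration therefore give the following.

1. Let $b\in L^{p_t}_t\mathbb L^{\mathbf p}$ with $2/p_t+\gamma(\mathbf p)\le1$ and $p_t<\infty$. For $r\le p_t\wedge p_x\wedge p_v$ we have $[b]_{r,R_0}\to0$ as $R_0\to0$, so no smallness is needed. If all three exponents exceed 2, we may take $\sigma=1$.
2. The same holds for $p_t=\infty$ and $\gamma(\mathbf p)=1$, provided $\sup_t\|b1_{|b|>M}\|_{\mathbf p}\to0$ as $M\to\infty$. In this case (S) holds too.
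3. Let $d\ge3$ and $|b|\le\eta(|v|^{-1}+|x|^{-1/3})+M$ with $\eta$ small. All hypotheses, including (S), hold with $2<r<d$.

Example 2 contains every $b=b(v)\in L^d(\mathbb R^d)$, $d\ge3$. For such a drift, the ordinary truncated Euler scheme for $dV=b(V)dt+dW$ therefore has total variation order $1/2$ from almost every starting point. It has every smaller order uniformly in the starting point.

### 1.3 Subcritical drifts and optimality

For $\mathbf m\in[1,\infty]^2$, put
$$\ell=3d\Big(\frac1{p_x}-\frac1{m_x}\Big)_++d\Big(\frac1{p_v}-\frac1{m_v}\Big)_+\in[0,\gamma].$$

**Theorem 2.** Assume (H) and $|b_n|\le L\sqrt n$. For every $\mathbf m\in[1,\infty]^2$, uniformly in $z_0$, $n$ and $t\in(0,1]$,
$$\|\rho_t-\rho^n_t\|_{\mathbf m}\le C\,\varepsilon^{1-\ell}\,t^{-\mu-\gamma(\mathbf m')/2}.$$
For the truncation (1.3), this holds with $\vartheta=\zeta=\frac12$ and without the Besov condition in (H).

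This contains (1.4), since $\mathbf m\le\mathbf p'$ gives $\ell=0$ and $\gamma(\mathbf m')\le\gamma$. It extends the full rate from $\mathbf m\le\mathbf p'$ to $\mathbf m\le\mathbf p$. It also covers the truncation level $\sqrt n$, which is left open in [HLL, Remark 4.3].

**Theorem 3.**

**(a)** Fix $\mathbf p$ as in (H), $\mathbf m\in[1,\infty]^2$ and $z_0$. There is a single drift $b\in L^\infty_t\mathbb L^{\mathbf p}$ such that
$$\inf_{n\ge1}\ n^{(1-\ell)/2}\,\|\rho_1-\rho_1^n\|_{\mathbf m}>0$$
for every sequence $(b_n)$ that is bounded in $L^\infty_t\mathbb L^{\mathbf p}$ and has $\sup|b_n|=O(\sqrt n)$.

**(b)** Let $d\ge3$ and $z_0=0$. For every small $\eta>0$, there are a drift with $|b|\le C_d\eta/|v|$ and a level $L\in(0,1]$ such that, with (1.3) and for all large $n$,
$$\|\rho_1-\rho^n_1\|_{L^1}\ge c\,n^{-(1-\eta^2)/2}(\log n)^{-1/2}.$$

Thus the optimal order in $\mathbb L^{\mathbf m}$ is exactly $(1-\ell)/2$, and it equals $1/2$ precisely when $\mathbf m\le\mathbf p$. In Theorem 1, the order $1/2$ cannot be improved, and the condition on $z_0$ cannot be dropped.

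### 1.4 Method

Both upper bounds follow from one pointwise inequality, Proposition 6. At criticality Gronwall's lemma is unavailable. We close the inequality by using powers of $1+\sqrt t\,b^*$ as supersolutions.

The comparison of Duhamel formulas and the quadratic bound on the truncation error come from [BJ, JM1, JM2]. The maximal function arguments go back to Hedberg [He], Coifman–Rochberg [CR] and Chiarenza–Frasca [CF], and related ones are used in [JKY]. Inequality (2.4) is a kinetic version of the 3P inequality of [BoJ].

## 2. Kernels and Duhamel formulas

### 2.1 Moving coordinates

We use the variable $y=\Gamma_{-t}z$ and write $f_t(y)$ for $f(t,\Gamma_ty)$. This shear preserves every norm $\|\cdot\|_{\mathbf p}$. Write $a=b_n$, and assume throughout that $|a|\le L\sqrt n$. With $\Sigma_tw=(-tw,w)$, the processes $Y_t=\Gamma_{-t}Z_t$ and $Y^n_t=\Gamma_{-t}Z^n_t$ satisfy
$$dY_t=\Sigma_t\big(b_t(Y_t)dt+dW_t\big),\qquad dY^n_t=\Sigma_t\big(a_t(Y^n_{\underline t})dt+dW_t\big).$$

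Let $g_\tau(x,v)=\tau^{-2d}g_1(\tau^{-3/2}x,\tau^{-1/2}v)$ be the Gaussian density of $(\int_0^\tau W_s\,ds,W_\tau)$. Then $\int_s^t\Sigma_u\,dW_u$ has density $g_{s,t}=g_{t-s}\circ\Gamma_t$. With $\nabla_u=\Sigma_u^\top\nabla$,
$$\partial_tg_{s,t}=\tfrac12\nabla_t\!\cdot\!\nabla_tg_{s,t},\qquad \partial_sg_{s,t}=-\tfrac12\nabla_s\!\cdot\!\nabla_sg_{s,t}. \tag{2.1}$$
Put $\|y\|_{s,t}=|\Gamma_ty|_{t-s}$ and $q_{s,t}(y)=(t-s)^{-2d}(1+\|y\|_{s,t})^{-N}$. Thus $q_t=q_{0,t}(\cdot-z_0)$. Also put $\bar g_t=g_{0,t}(\cdot-z_0)$.

We have $|\Gamma_uz|_\tau\le(1+|u|/\tau)|z|_\tau$. Hence, for $[s,t]\subset[s',t']$,
$$\|y\|_{s',t'}\le2\sqrt{\tfrac{t-s}{t'-s'}}\,\|y\|_{s,t},\qquad\text{and}\qquad q_{s,t}\asymp q_{s',t'}\ \text{ if }t'-s'\le2(t-s). \tag{2.2}$$
Since $g_1$ is a Schwartz function, directional derivatives satisfy
$$|\partial_{w_1}\cdots\partial_{w_k}g_{s,t}(y-w)|\le C_k(1+\|w\|_{s,t})^Nq_{s,t}(y)\prod_i\|w_i\|_{s,t}. \tag{2.3}$$
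For $u\in[s,t]$ we have $\|\Sigma_uw\|_{s,t}\le2(t-s)^{-1/2}|w|$. So each $\nabla_u$ costs a factor $(t-s)^{-1/2}$.

For $0\le u\le s\le t$ with $s>0$ and $u<t$, we claim that
$$q_{0,s}(y_1)q_{u,t}(y_2)\lesssim q_{0,t}(y_1+y_2)\Big[\frac st\,q_{u,t}(y_2)+\frac{t-u}t\,q_{0,s}(y_1)\Big]. \tag{2.4}$$
If $\|y_1+y_2\|_{0,t}\le1$, this holds because one of $s$ and $t-u$ is at least $t/2$. Otherwise $\|y_i\|_{0,t}\ge\frac12\|y_1+y_2\|_{0,t}$ for some $i$. If $i=1$, then (2.2) gives $q_{0,s}(y_1)\lesssim(s/t)^{N/2-2d}q_{0,t}(y_1+y_2)$, and $N/2-2d\ge1$. The case $i=2$ is the same.

### 2.2 Averaging operators

Fix $\varepsilon\in[\sqrt h,1]$ and $\delta\in(1,2]$, and put $\chi(\tau)=(1\wedge\varepsilon^2/\tau)^{\delta/2}$. Note that $\chi(\tau)\ge1\wedge(h/\tau)$. Given $t$, let $\tau_j=2^{-j}t$ and $R_j=\sqrt{\tau_j}$ for $j\ge0$. For $f\ge0$, define
$$A_jf(t)=\frac1{\tau_j}\int_{t-\tau_j}^tq_{t-\tau_j,t}*f_s\,ds,\qquad \mathcal If=\sum_jR_jA_jf,\qquad \mathcal Sf=\sum_jR_j\chi(\tau_j)A_jf.$$
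Let $s'$ stand for either $s$ or $\underline s$. Grouping the times $s$ with $t-s'\in(\tau_{j+1},\tau_j]$ and using (2.2), we get
$$\int_0^t\frac{q_{s',t}*f_s}{\sqrt{t-s'}}\,ds\lesssim\mathcal If(t),\qquad \int_0^t\chi(t-s')\frac{q_{s',t}*f_s}{\sqrt{t-s'}}\,ds\lesssim\mathcal Sf(t). \tag{2.5}$$
If $\psi>0$ is a function of time and $s\psi(s)$ is nondecreasing, then (2.4) gives
$$A_j(\psi qf)(t)\lesssim q_t\Big[\psi(t)A_jf(t)+\frac1t\int_0^t\psi(s)\langle q_s,f_s\rangle\,ds\Big]. \tag{2.6}$$
The constants in (2.5) and (2.6) depend only on $d$ and $N$.

### 2.3 Duhamel formulas

Consider a solution of (1.1) that has a density for a.e. $t$ and satisfies $\mathbb E\int_0^1|b_s(Y_s)|ds<\infty$. Call $t$ *good* if $\int_0^t(t-s)^{-1/2}\mathbb E|b_s(Y_s)|ds<\infty$. Almost every $t$ is good.

Apply Itô's formula to $(g_{s,t}*\varphi)(Y_s)$ with $\varphi\in C_c^\infty$. At every good time, $Y_t$ has the density
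$$\rho_t=\bar g_t+\mathcal K(b\rho)(t),\qquad \mathcal Kf(t):=-\int_0^t\nabla_sg_{s,t}*f_s\,ds, \tag{2.7}$$
where a scalar product is understood. Doing the same for $Y^n$ and conditioning on $Y^n_{\underline s}$ gives
$$\rho^n_t(y)=\bar g_t(y)-\int_0^t\mathbb E\Big[a_s(Y^n_{\underline s})\cdot\nabla_sg_{\underline s,t}\big(y-Y^n_{\underline s}-\omega_s(Y^n_{\underline s})\big)\Big]ds, \tag{2.8}$$
where $\omega_s=\int_{\underline s}^s\Sigma_ua_u\,du$. For $t\ge s$ this shift satisfies
$$\|\omega_s\|_{\underline s,t}\le2(t-\underline s)^{-1/2}\int_{\underline s}^s|a_u|\,du\le2L, \tag{2.9}$$
so it costs only a constant in (2.3).

Put $\tilde\rho_s=1_{s\ge h}\,\rho^n_{\underline s}$. The part $s<h$ of the integral in (2.8) is bounded by a constant times
$$P_t:=t^{-1/2}q_t\int_0^{t\wedge h}|a_s(z_0)|\,ds\le L(1\wedge h/t)^{1/2}q_t .$$

**Lemma 4.** There is $C_0=C_0(d,N,L\vee1)$ such that
$$\rho\le C_0\big(q+\mathcal I(|b|\rho)\big),\qquad \rho^n+\tilde\rho\le C_0\big(q+\mathcal I(|a|\tilde\rho)\big). \tag{2.10}$$
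For each fixed $n$, the ratio $\tilde\rho/q$ is bounded. If $b$ is bounded, so is $\rho/q$.

*Proof.* Apply (2.3), (2.5) and (2.9) to (2.7) and (2.8). For $\tilde\rho_t$, note also that $s<\underline t$ implies $t-\underline s\le2(\underline t-\underline s)$, so that $q_{\underline s,\underline t}\asymp q_{\underline s,t}$.

In the last two assertions, the function $f$ in question satisfies $f\le Cq+C\mathcal If$ and $\|f_t\|_{L^1}\le1$. Use (2.6) and $e^{-\lambda u}\le(\lambda u)^{-1/4}$. For large $\lambda$, the operator $C\mathcal I$ is then a contraction for both of the norms $\sup_te^{-\lambda t}\|f_t\|_{L^1}$ and $\sup|f|/(e^{\lambda t}q)$. Iterating the inequality proves the claim. ∎

**Lemma 5.** Let $\Psi\ge0$ satisfy $\iint(1+|b|^c)\Psi<\infty$ for some $c>1$. Suppose that the solutions $Z^{(k)}$ with drifts $b^{(k)}=b1_{|b|\le k}$ have densities at most $\Psi$ a.e. Then (1.1) has a weak solution with $\rho\le\Psi$ a.e.

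*Proof.* The quantities $\mathbb E\int_0^1|b^{(k)}(s,Z_s^{(k)})|^cds$ are bounded. Hence the processes $Z^{(k)}$, together with their Brownian motions, are tight. The occupation measure of any limit $Z$ has a density at most $\Psi$.

For $\varphi\in C_c$, replacing $b^{(k)}$ by $\varphi$ changes the drift integral by at most $\iint|b^{(k)}-\varphi|\Psi$ in expected supremum norm. The same is true for $b$ along $Z$. Let $k\to\infty$ and then $\varphi\to b$ in $L^1(\Psi)$. This shows that $Z$ solves (1.1). ∎

## 3. A pointwise error inequality

Let $J_R=(1-R^2\Delta_v)^{-1}(1-R^6\Delta_x)^{-1}$, acting in the original variable $z$. It is convolution with a probability density.

**Proposition 6.** Suppose that $|a|,|b|\le G$ a.e., and that $F=b-a$ satisfies one of the following conditions.

- **(T1)** $|F|\le KG(1\wedge\varepsilon G)$.
- **(T2)** $F\in L^\infty_t\mathbb L^{\mathbf p}$, and $|J_RF_t|\le K(\varepsilon/R)^\delta G_t$ whenever $R=2^i\varepsilon\le1$ with $i\in\mathbb N_0$.

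Put
$$\mathcal E=\rho-\rho^n,\qquad \Phi=q+\mathcal I(|b|\rho+|a|\tilde\rho),\qquad H=\chi q+\mathcal S(G\Phi)+(1\wedge\varepsilon G)\Phi,$$
where $\chi q$ means $\chi(t)q_t$. Then, at every good time and a.e. in space,
$$|\mathcal E|\le C_0\,\mathcal I(|a||\mathcal E|)+C\big[P+\mathcal S(G\Phi)+\mathcal I(GH)\big], \tag{3.1}$$
with $C=C(d,N,L,K)$.

*Proof.* By (2.10), $\rho+\tilde\rho\lesssim\Phi$. Write (2.8) as $\rho^n=\bar g+\mathcal K^n+O(P)$, where $\mathcal K^n$ is the contribution of $s\ge h$. Then
$$\mathcal E=\mathcal K(a\mathcal E)+\mathcal K\big(a(\rho^n-\tilde\rho)\big)+\big[\mathcal K(a\tilde\rho)-\mathcal K^n\big]+\mathcal K(F\rho)+O(P).$$
The first term is bounded by $C_0\mathcal I(|a||\mathcal E|)$. We estimate the next three in turn.

*Step 1: the time increment.* It suffices to prove
$$|\rho^n-\tilde\rho|\lesssim\chi q+\mathcal S(|a|\tilde\rho). \tag{3.2}$$
For $t<h$ this follows from (2.10), since $\chi(t)=1$. For $t\ge h$, subtract (2.8) at time $\underline t$ from (2.8) at time $t$.

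By (2.1)–(2.3), $|\bar g_t-\bar g_{\underline t}|\lesssim(h/t)q_t$. For $s<\underline t$ we similarly have
$$|\nabla_sg_{\underline s,t}-\nabla_sg_{\underline s,\underline t}|(\cdot-\omega_s)\lesssim h(t-\underline s)^{-3/2}q_{\underline s,t}\le\chi(t-\underline s)(t-\underline s)^{-1/2}q_{\underline s,t}.$$
For $s\in[\underline t,t]$, the shifted kernel $\nabla_sg_{\underline s,t}$ itself obeys the last bound, because $\chi(t-\underline s)=1$. The times $s<h$ therefore contribute $O(\chi q)$. The remaining times contribute $O(\mathcal S(|a|\tilde\rho))$ by (2.5). This proves (3.2).

*Step 2: the change of kernel.* We have
$$|\nabla_sg_{s,t}-\nabla_sg_{\underline s,t}|\lesssim\sum_{s'\in\{s,\underline s\}}\chi(t-s')(t-s')^{-1/2}q_{s',t}.$$
For $t-s\ge h$ this follows from (2.1)–(2.3), and for $t-s<h$ from the triangle inequality. By (2.5), this difference contributes $O(\mathcal S(|a|\tilde\rho))$.

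By (2.3) and (2.9), inserting the shift $\omega_s(y)$ changes the kernel by at most
$$C(t-\underline s)^{-1}q_{\underline s,t}\int_{\underline s}^s|a_u(y)|\,du.$$
On a step $I=[kh,(k+1)h\wedge t)$, both $\underline s$ and $\tilde\rho_s$ are constant. By Cauchy–Schwarz,
$$\int_I|a_s|\int_{kh}^s|a_u|\,du\,ds\le|I|\int_I|a_s|^2ds\le\sqrt{h(t-kh)}\int_I|a_s|^2ds.$$
So the shift contributes $O(\mathcal I(\sqrt h|a|^2\tilde\rho))$. Finally, $\sqrt h|a|^2\lesssim G(1\wedge\varepsilon G)$.

*Step 3: the taming error.* Under (T1), $|\mathcal K(F\rho)|\lesssim\mathcal I(GH)$ directly.

Assume (T2). Let $0\le u<s<t$, and let $f$ be either $g_{u,s}(\cdot-y_1)$ or a component of $\sqrt{s-u}\,\nabla_ug_{u,s}(\cdot-y_1)$. We claim that
$$|\nabla_sg_{s,t}*(F_sf)|\lesssim\frac{\chi(s-u)+\chi(t-s)}{\sqrt{t-s}}\;q_{s,t}*\big(G_s\,q_{u,s}(\cdot-y_1)\big). \tag{3.3}$$
Put $\tau=(s-u)\wedge(t-s)$. If $\tau<\varepsilon^2$, then (3.3) follows from $|F|\le2G$. Otherwise choose $R=2^i\varepsilon$ with $R^2\le\tau<4R^2$, and write
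$$\langle F_s,\varphi\rangle=\langle J_RF_s,J_R^{-1}\varphi\rangle,\qquad \varphi=f\,\nabla_sg_{s,t}(y-\cdot).$$
The operator $J_R^{-1}$ is a fixed polynomial in derivatives along vectors $w$ with $|\Gamma_sw|_{R^2}=1$. These vectors satisfy $\|w\|_{u,s}\le1$ and $\|w\|_{s,t}\le2$. Leibniz's rule, (2.3) and (T2) now give (3.3).

Insert $\rho=\bar g+\mathcal K(b\rho)$ into $\mathcal K(F\rho)$, and apply (3.3) and (2.5). The terms with $\chi(t-s)$ give $O(\mathcal S(G\Phi))$. The terms with $\chi(s-u)$ give $O\big(\mathcal I(G[\chi q+\mathcal S(|b|\rho)])\big)$.

These manipulations converge absolutely wherever $\mathcal I(G\Phi)<\infty$. At any other point $\mathcal S(G\Phi)\ge\varepsilon^\delta\mathcal I(G\Phi)=\infty$, and (3.1) is trivial. ∎

## 4. Proof of Theorem 1

Take $\varepsilon=n^{-1/2}$, $\delta=2$ and $G=|b|/\kappa$, with $\kappa\le1$ to be chosen. Then $[G]_{r,R_0}\le1$ and $|a|\le|b|=\kappa G$. Condition (T1) holds because $|F|\le|b|\min(1,\varepsilon|b|/L)$.

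### 4.1 The maximal function

In moving coordinates,
$$Q_R(t,y)=\{(s,y'):|s-t|<R^2,\ |\Gamma_t(y'-y)|_{R^2}<1\},$$
which has volume $c_dR^{4d+2}$. Suppose that $R'\le R$ and that $Q_{R'}(\xi')$ meets $Q_R(\xi)$. The central times then differ by less than $2R^2$, and the bound preceding (2.2) gives $Q_{R'}(\xi')\subset Q_{7R}(\xi)$.

Consequently the Vitali covering lemma, the weak $(1,1)$ inequality for the centred maximal operator $\mathcal M$, and Lebesgue's differentiation theorem hold for these cylinders [St, Chapter I]. In particular $G\le G^*$ a.e. Covering large cylinders by cylinders of radius $R_0$ gives
$$G^*_R\le C_d/(R\wedge R_0). \tag{4.1}$$

On $Q_R(\xi)$, separating the radii below and above $R$ gives
$$(G^*)^r\le\mathcal M(G^r1_{Q_{7R}(\xi)})+C\,G_R^*(\xi)^r.$$
Integrating the weak $(1,1)$ inequality, we obtain
$$\operatorname{av}_{Q_R(\xi)}(G^*)^k\lesssim G^*_R(\xi)^k\qquad(0<k<r).$$
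Now split the kernels into dyadic shells and use $N>4d+2$. With $w_j:=G^*_{R_j}(0,z_0)$ and $0<k<r$, this yields
$$A_j\big((G^*)^k\big)(t,y)\lesssim G^*_{R_j}(t,y)^k,\qquad \frac1{\tau_j}\int_{\tau_{j+1}}^{\tau_j}\langle q_s,(G_s^*)^k\rangle\,ds\lesssim w_j^k. \tag{4.2}$$
These constants do not depend on $R_0$.

### 4.2 Supersolutions

Put $\Theta=1+\sqrt t\,G^*$ and $\Theta_j=1+\sqrt t\,G^*_{R_j}\le\Theta$. Let $\Lambda=1$ if $\sigma<1$, and let
$$\Lambda(t)=\exp\int_0^{\sqrt t}G^*_R(0,z_0)\,dR\qquad\text{if }\sigma=1.$$
Define
$$\Psi_0=q\,\Theta^\theta,\qquad \Psi_1=t^{-\sigma/2}\Lambda(t)\,q\,\Theta^{\sigma+\theta}.$$
Both have the form $\Psi=\psi(t)q\Theta^\nu$ with $t\psi(t)$ nondecreasing and $0<\nu<r-1$. The assumption $\mathcal D(z_0)<\infty$ is needed only for $\Psi_1$ with $\sigma=1$.

**Lemma 7.** For either choice of $\Psi$,
$$A_j(G\Psi)\le C(R_0)\,\psi(t)\,t^{-1/2}q\,\Theta_j^{1+\nu}. \tag{4.3}$$
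Moreover, there are $C_*=C_*(d,r,\sigma,\theta,N)$ and $\lambda$, which depends also on $R_0$, such that
$$\mathcal I(Ge^{\lambda t}\Psi)\le C_*e^{\lambda t}\Psi. \tag{4.4}$$

*Proof.* Implicit constants in this proof do not depend on $R_0$. Fix $c\in(1,2)$ with $c(1+\sigma+\theta)<r$, and put $\eta_j=1\wedge(\lambda\tau_j)^{-1/c'}$.

For $s\le t$ we have $G_s\Theta_s^\nu\le t^{-1/2}(1+\sqrt t\,G^*_s)^{1+\nu}$. Apply (2.6) and split its last integral at the times $\tau_i$. Then use Hölder's inequality with exponents $c',c$, followed by (4.2). This gives
$$e^{-\lambda t}A_j(Ge^{\lambda t}\Psi)\lesssim\psi(t)\,t^{-1/2}q_t\big(\eta_j\Theta_j^{1+\nu}+B\big), \tag{4.5}$$
where
$$B=\sum_{i\ge0}\eta_i\,\frac{R_i\psi(\tau_i)}{\sqrt t\,\psi(t)}\,R_iw_i(1+R_iw_i)^\nu.$$

*Scales at most $R_0$.* By (4.1), $R_iw_i\lesssim1$ at these scales. For $\Psi_0$, and for $\Psi_1$ with $\sigma<1$, the corresponding part of $B$ is bounded by a geometric series.

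For $\Psi_1$ with $\sigma=1$, this part is at most $C\sum_iR_iw_i\Lambda(\tau_i)/\Lambda(t)$. Since $G^*_R$ is nonincreasing in $R$,
$$\Lambda(\tau_i)-\Lambda(\tau_{i+1})\ge\Lambda(\tau_i)\big(1-e^{-R_iw_i/4}\big)\gtrsim R_iw_i\Lambda(\tau_i).$$
The sum therefore telescopes and is again $O(1)$.

By (4.1) we also have $\Theta_j\le\min(\Theta,C2^{j/2})$ at these scales. Splitting the sum where $2^{j/2}\approx\Theta$ gives
$$\sum_j2^{-j/2}\min(\Theta,C2^{j/2})^{1+\nu}\lesssim\Theta^\nu.$$

*Scales above $R_0$.* There are at most $C(R_0)$ such indices. For each of them, $\Theta_j$, $R_jw_j$ and $\psi(\tau_j)/\psi(t)$ are at most $C(R_0)$, while $\eta_j\le(\lambda R_0^2)^{-1/c'}$. For large $\lambda$, their total contribution to $B$ and to $\sum_j2^{-j/2}\eta_j\Theta_j^{1+\nu}$ is at most 1.

Multiplying (4.5) by $R_j$ and summing proves (4.4). Taking $\lambda=0$ and $\eta_j=1$ proves (4.3). ∎

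Fix $\kappa=1\wedge(2C_0C_*)^{-1}$. From now on constants may depend on $R_0$. If $f\ge0$ and $f/\Psi$ is essentially bounded, then
$$f\le M\Psi+C_0\kappa\,\mathcal I(Gf)\quad\Longrightarrow\quad f\le2e^\lambda M\Psi. \tag{4.6}$$
Indeed, $S=\operatorname{ess\,sup}f/(e^{\lambda t}\Psi)$ is finite and satisfies $S\le M+S/2$.

### 4.3 Existence and part (a)

By Lemma 4 and (4.6), the solutions with drifts $b1_{|b|\le k}$ have densities at most $C\Psi_0$, uniformly in $k$. By (4.1) and (4.2) with $t=1$,
$$\iint(1+G^c)\Psi_0\lesssim\sum_iR_i^{2-c}<\infty.$$
Lemma 5 now gives a solution satisfying (1.5). For any such solution, Lemma 4, (4.6) and (4.4) yield, uniformly in $n$,
$$\rho+\rho^n+\tilde\rho+\Phi\lesssim\Psi_0 .$$

We bound the source terms in (3.1). First,
$$P+\chi q\lesssim(\varepsilon/\sqrt t)^\sigma q,\qquad 1\wedge\varepsilon G\le(\varepsilon G)^\sigma\le(\varepsilon/\sqrt t)^\sigma\Theta^\sigma.$$
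Next, (4.1) gives $\Theta_j^{1+\theta}\lesssim(\sqrt t/R_j)^{1-\sigma}\Theta^{\sigma+\theta}$. So, by (4.3),
$$\mathcal S(G\Phi)\lesssim t^{-\sigma/2}q\,\Theta^{\sigma+\theta}\sum_jR_j^\sigma\chi(\tau_j)\lesssim\varepsilon^\sigma\Psi_1 .$$
Thus $H\lesssim\varepsilon^\sigma\Psi_1$. By (4.4), inequality (3.1) becomes
$$|\mathcal E|\le C\varepsilon^\sigma\Psi_1+C_0\kappa\,\mathcal I(G|\mathcal E|).$$
Since $|\mathcal E|\lesssim\Psi_0\le\Psi_1$, we may apply (4.6) and get $|\mathcal E|\lesssim\varepsilon^\sigma\Psi_1$. This is the pointwise bound in (a). The $L^1$ statement follows because $\iint\Psi_1<\infty$, by (4.1) and (4.2).

### 4.4 Part (b)

Let $|s-t|\le t$. Then $q_t(y)\asymp t^{-2d}(1+|\Gamma_s(y-z_0)|_t)^{-N}$. Covering space by translates of $\{|z|_t<1\}$ and using (S) gives
$$\langle q_t,G_s^r\rangle\lesssim t^{-r/2}. \tag{4.7}$$
Using (4.1) for radii above $\sqrt t$, we have
$$\Theta_j(t,y)^r\lesssim1+t^{r/2}\sum_{i=0}^j\operatorname{av}_{Q_{R_i}(t,y)}G^r.$$
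The function $q_t$ varies by a bounded factor over the spatial section of $Q_{R_i}(t,y)$. Fubini's theorem and (4.7) therefore give $\langle q_t,\Theta_j^r\rangle\lesssim1+j$.

Since also $\Theta_j\lesssim2^{j/2}$, for $k\ge1$ we obtain
$$\|\Theta_j^{1+\nu}\|_{L^k(q_t)}\lesssim(1+j)\,2^{\frac j2(1+\nu-r/k)_+}.$$
Hence $\Xi_\nu:=\sum_j2^{-j/2}\Theta_j^{1+\nu}$ satisfies
$$\sup_t\|\Xi_\nu(t)\|_{L^k(q_t)}<\infty\qquad\text{for }1\le k<r/\nu. \tag{4.8}$$

By (4.3), $\Phi\lesssim q\,\Xi_\theta$. Combine Hölder's inequality, (4.7), (4.8) and $q_s\le s^{-2d}$ to get
$$\|G_s\Phi_s\|_{L^m}\lesssim s^{-1/2-2d/m'}\qquad\text{for }1\le m<r/(1+\theta).$$
Taking $m=1$ shows that every time is good.

In the definition of $A_j$, use this $L^m$ bound for $s\ge t/2$. For $s<t/2$, which occurs only when $j=0$, use the $L^1$ bound and $\|q_{0,t}\|_{L^m}\lesssim t^{-2d/m'}$. We obtain $\|A_j(G\Phi)(t)\|_{L^m}\lesssim t^{-1/2-2d/m'}$. Since $\sum_jR_j\chi(\tau_j)\lesssim\varepsilon\wedge\sqrt t$, it follows that
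$$\|\mathcal S(G\Phi)(t)\|_{L^m}\lesssim(\varepsilon/\sqrt t)^\sigma t^{-2d/m'}.$$

Finally, insert $|\mathcal E|+H\lesssim\varepsilon^\sigma\Psi_1$ into the right side of (3.1) and use (4.3). For every $t$,
$$|\mathcal E_t|\lesssim\mathcal S(G\Phi)(t)+(\varepsilon/\sqrt t)^\sigma\Lambda(1)\,q_t\,\Xi_{\sigma+\theta}(t).$$
Since $m<r/(\sigma+\theta)$, (4.8) proves (b).

### 4.5 Part (c)

Let $\mathcal B$ be a ball and let $R\le1$. By Fubini's theorem and local integrability of $|b|^r$,
$$\int_{\mathcal B}\operatorname{av}_{Q_R(0,z)}|b|^r\,dz\le C_{\mathcal B}R^{-2}.$$
Sum over dyadic radii between $R$ and 1, and use (4.1) for larger radii. This gives $\|b^*_R(0,\cdot)\|_{L^r(\mathcal B)}\lesssim R^{-2/r}$. For $r>2$ this bound is integrable in $R$, so $\mathcal D\in L^r(\mathcal B)$. ∎

## 5. Proof of Theorem 2

**Choice of $G$.** For the truncation, take $G=|b|$ and $\delta=2$, and use (T1).

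Under (H) we verify (T2). The operators $J_R$, $R^2\Delta_vJ_R$ and $R^6\Delta_xJ_R$ have norm at most 2 on $\mathbb L^{\mathbf p}$. For $j\ge1$, dividing by the symbol of the Laplacian on the rescaled frequency annulus gives
$$\mathcal R_jF=(2^{-2j}\Delta_v+2^{-6j}\Delta_x)(k_j*\mathcal R_jF),\qquad \sup_j\|k_j\|_{L^1}<\infty.$$
Hence, for $R\le1$,
$$\|J_RF_t\|_{\mathbf p}\lesssim\sum_j\min\big(1,(2^jR)^{-2}\big)\|\mathcal R_jF_t\|_{\mathbf p}\lesssim(\varepsilon/R)^{\delta_0}.$$
Fix $\delta\in(1,\delta_0)$ and put
$$G=|a|+|b|+\sum_{i\ge0:\ 2^i\varepsilon\le1}2^{i\delta}|J_{2^i\varepsilon}F|.$$
Then (T2) holds, and $\|G_t\|_{\mathbf p}\lesssim1$.

**Basic estimates.** Scaling gives $\|q_{s,t}\|_{\mathbf m}\asymp(t-s)^{-\gamma(\mathbf m')/2}$. For $\mathbf k_1\le\mathbf k_2$, the inequalities of Young and Hölder then give
$$\|A_jf(t)\|_{\mathbf k_2}\lesssim\frac{R_j^{\gamma(\mathbf k_2)-\gamma(\mathbf k_1)}}{\tau_j}\int_{t-\tau_j}^t\|f_s\|_{\mathbf k_1}ds,\qquad \langle q_s,f_s\rangle\lesssim s^{-\gamma(\mathbf k_1)/2}\|f_s\|_{\mathbf k_1}. \tag{5.1}$$
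Let $\iota=(1-\gamma)/4$. From (2.6), (5.1) and $e^{-\lambda u}\le(\lambda u)^{-\iota}$ we get, for $\nu\in[0,\frac12]$,
$$\mathcal I(Gt^{-\nu}q)\lesssim t^{(1-\gamma)/2-\nu}q,\qquad \mathcal I(Ge^{\lambda t}t^{-\nu}q)\lesssim\lambda^{-\iota}e^{\lambda t}t^{-\nu}q. \tag{5.2}$$

Take $\nu=0$ and $\lambda$ large. The absorption argument (4.6), with Lemmas 4 and 5, gives a weak solution for which
$$\rho+\rho^n+\tilde\rho+\Phi\lesssim q. \tag{5.3}$$
This step uses only the $\mathbb L^{\mathbf p}$ bounds on $a,b$ and the bound $|a|\le L\sqrt n$.

Every time is good. Moreover $\mathbb E\int_0^1|b_s(Y_s)|^2ds\lesssim\int_0^1s^{-\gamma}ds<\infty$. By Girsanov's theorem, uniqueness in law holds among solutions with $\int_0^1|b_s(Y_s)|^2ds<\infty$ a.s. So this is the solution considered in [HLL].

**A norm for the error.** Let $\mathbf k=\mathbf m\vee\mathbf p$, so that $\gamma(\mathbf k)=\gamma-\ell$. Put
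$$\|U\|_*=\sup_t\big(\|U_t\|_{\mathbf p}+\varepsilon^\ell\|U_t\|_{\mathbf k}\big).$$
Let $\mathcal N(f)$ be the infimum of all $M$ such that, for some $U\ge0$ with $\|U\|_*\le1$,
$$|f_t|\le Me^{\lambda t}q_t(t^{-\mu}+U_t)\quad\text{for all }t.$$
This functional is monotone and subadditive, and $\mathcal N(\mathcal E)<\infty$ by (5.3).

Since $\mathbf k\ge\mathbf p\ge(2,2)$, we may apply Hölder's inequality and (5.1) to $GU$. For $\|U\|_*\le1$ this gives
$$\|e^{-\lambda t}\mathcal I(Ge^{\lambda t}U)\|_*\lesssim\lambda^{-\iota}\sup_t\sum_jR_j^{1-\gamma-2\iota}\lesssim\lambda^{-\iota},\qquad \langle q_s,G_sU_s\rangle\lesssim s^{-\gamma}.$$
Also $t^{-1/2}\int_0^te^{-\lambda(t-s)}s^{-\gamma}ds\lesssim\lambda^{-\iota}t^{-\gamma/2}$. Together with (2.6) and (5.2), these bounds give
$$\mathcal N\big(\mathcal I(G|f|)\big)\le C\lambda^{-\iota}\mathcal N(f). \tag{5.4}$$
Fix $\lambda$ so that $C_0C\lambda^{-\iota}\le\frac12$.

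**The source terms.** We check that each source term in (3.1) has $\mathcal N\lesssim\varepsilon$.

1. Since $t\wedge h\le t^{1/2-\zeta}h^{1/2+\zeta}$, we have $P\lesssim\varepsilon t^{-\zeta}q$.
2. By (2.6), $\mathcal S(Gq)\lesssim q(\mathcal SG+\varepsilon t^{-\gamma/2})$. By (5.1), $\|\mathcal SG\|_{\mathbf k}\lesssim\sum_jR_j^{1-\ell}\chi(\tau_j)\lesssim\varepsilon^{1-\ell}$, and likewise $\|\mathcal SG\|_{\mathbf p}\lesssim\varepsilon$. The term $\mathcal I(G\,\mathcal S(Gq))$ is then covered by (5.4).
3. Since $\chi(t)\le\varepsilon t^{-1/2}$, (5.2) gives $\mathcal I(G\chi q)\lesssim\varepsilon t^{-\gamma/2}q$.
4. Let $G'=G(1\wedge\varepsilon G)$. By (2.6), $\mathcal I(G'q)\lesssim q(\mathcal IG'+\varepsilon t^{1/2-\gamma})$, and $t^{1/2-\gamma}\le t^{-\mu}$. Applying (5.1) with $\mathbf k_1=\mathbf p$ and with $\mathbf k_1=\mathbf p/2$ gives
$$\|\mathcal IG'\|_{\mathbf k}\lesssim\sum_{R_j\le\varepsilon}R_j^{1-\ell}+\sum_{R_j>\varepsilon}\varepsilon R_j^{1-\gamma-\ell}\lesssim\varepsilon^{1-\ell}.$$
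Likewise $\|\mathcal IG'\|_{\mathbf p}\lesssim\varepsilon$.

Now (3.1) and (5.4) give $\mathcal N(\mathcal E)\lesssim\varepsilon$. By Hölder's inequality,
$$\|\mathcal E_t\|_{\mathbf m}\lesssim t^{-\gamma(\mathbf m')/2}\big(\varepsilon t^{-\mu}+\varepsilon^{1-\ell}t^{-(\gamma-\ell)/2}\big),$$
which proves the theorem. ∎

## 6. Proof of Theorem 3

### 6.1 Part (a)

The density of the scheme is smooth below the length $n^{-1/2}$. We construct a drift whose exact density is rough at every scale. Functions at time 1 are written in the original variable $z$.

*Step 1: smoothness of the scheme.* Differentiate (2.8) twice at $t=1$, where $1-\underline s\ge h$. Use (5.3), and group the times as in (2.5). This gives
$$|\partial_{v_1}^2\rho^n_1|\lesssim q_1+\sum_{\tau_j\ge h}R_j^{-1}A_j(|a|q)(1).$$
By (2.6), Hölder's inequality and (5.1), $\|A_j(|a|q)(1)\|_{\mathbf m}\lesssim R_j^{-\ell}$. Hence
$$\|\partial^2_{v_1}\rho_1^n\|_{\mathbf m}\le C_1n^{(1+\ell)/2}. \tag{6.1}$$

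*Step 2: one frequency.* Fix $\phi\in C_c^\infty(\mathbb R^d;[0,1])$ equal to 1 on $[-1,1]^d$, and a constant $B\ge\pi$. For $\lambda\ge B$, let $s_x=B\lambda^{-3}$ if $m_x>p_x$, and $s_x=1$ otherwise. Let $s_v=B\lambda^{-1}$ if $m_v>p_v$, and $s_v=1$ otherwise. Put
$$\alpha_\lambda=s_x^{-d/p_x}s_v^{-d/p_v}\le\lambda^\gamma,\qquad \phi_\lambda=\phi(x/s_x)\phi(v/s_v),\qquad f_\lambda=\alpha_\lambda\phi_\lambda\cos(\lambda v_1).$$
Then $\|f_\lambda\|_{\mathbf p}\le C$ and $\alpha_\lambda s_x^{d/m_x}s_v^{d/m_v}=c_B\lambda^\ell$. Define
$$u_\lambda=-\int_{\lambda^{-2}/2}^{\lambda^{-2}}(\tau\partial_{x_1}+\partial_{v_1})g_\tau*f_\lambda\,d\tau=\lambda^{-1}k_\lambda*f_\lambda.$$
Here $k_\lambda(x,v)=\lambda^{4d}k(\lambda^3x,\lambda v)$, and $k=-\int_{1/2}^1(\tau\partial_{x_1}+\partial_{v_1})g_\tau\,d\tau$ is a Schwartz function. It satisfies $k*\cos v_1=c_1\sin v_1$, with $c_1=\int_{1/2}^1e^{-\tau/2}d\tau>0$.

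Let $\mathsf D_\lambda$ be the centred second difference in $v_1$ with step $\pi/\lambda$. In the variables $(\lambda^3x,\lambda v)$, the function $\phi_\lambda$ has Lipschitz constant $O(1/B)$. So, uniformly in $z$ and $\lambda$,
$$\lambda\,\mathsf D_\lambda u_\lambda=\alpha_\lambda\big(-4c_1\phi_\lambda\sin(\lambda v_1)+O(1/B)\big).$$
Fix $B$ large. Restricting to the part of $[-s_x,s_x]^d\times[-s_v,s_v]^d$ where $|\sin(\lambda v_1)|\ge\frac12$ gives the first bound below. Young's inequality gives the second:
$$\|\mathsf D_\lambda u_\lambda\|_{\mathbf m}\ge2c_2\lambda^{\ell-1},\qquad \|\mathsf D_{\lambda'}u_\lambda\|_{\mathbf m}\le C\lambda^{\ell-1}\min\big(1,(\lambda/\lambda')^2\big). \tag{6.2}$$

*Step 3: the drift.* Let $\lambda_i=M^i$ for $i\ge1$, with $M$ large. Define
$$\mathcal F_s(y)=f_{\lambda_i}(\Gamma_1y)\,e_1\quad\text{if }1-s\in[\lambda_i^{-2}/2,\lambda_i^{-2}],$$
and $\mathcal F_s=0$ at all other times. On the support of $\mathcal F$ we have $\bar g\ge c_0>0$, with $c_0$ independent of $M$. For large $M$,
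$$\|\mathcal K\mathcal F\|_\infty\le C\sum_i\lambda_i^{\gamma-1}\le c_0/2.$$
Put $u=\bar g+\mathcal K\mathcal F$. Let $b=\mathcal F/u$ on the support of $\mathcal F$, and $b=0$ elsewhere. Then $b\in L^\infty_t\mathbb L^{\mathbf p}$ and $u=\bar g+\mathcal K(bu)$.

The drift $b$ is bounded on $[0,T]$ for each $T<1$. So (2.7) and Gronwall's lemma in $L^1$ give $u_s=\rho_s$ for $s<1$. Hence $b\rho=\mathcal F$, and
$$\rho_1=\bar g_1+\sum_iu_{\lambda_i}.$$
By (6.2) and $\ell<1$, once $M$ is large we have, for every $i\ge1$,
$$\|\mathsf D_{\lambda_i}\rho_1\|_{\mathbf m}\ge\lambda_i^{\ell-1}\Big(2c_2-CM^{-1}-C\sum_{j\ge1}\big(M^{-j(1-\ell)}+M^{-j(1+\ell)}\big)\Big)\ge c_2\lambda_i^{\ell-1}.$$

*Step 4: comparison.* Combining this with (6.1),
$$4\|\rho_1-\rho_1^n\|_{\mathbf m}\ge\|\mathsf D_{\lambda_i}(\rho_1-\rho^n_1)\|_{\mathbf m}\ge\lambda_i^{\ell-1}\big(c_2-\pi^2C_1(\sqrt n/\lambda_i)^{1+\ell}\big).$$
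Take the least $i$ for which the bracket is at least $c_2/2$. Then $\lambda_i\lesssim\sqrt n$, which proves (a). ∎

### 6.2 Part (b)

Put
$$\alpha=1-\eta^2,\qquad \varrho=(t+|v|^2)^{1/2},\qquad \mathcal L=\partial_t+\tfrac12\Delta_v,\qquad u=v_1\varrho^{\alpha-1}+\eta\varrho^\alpha.$$
Direct computation gives
$$\mathcal L\varrho^\alpha=\tfrac\alpha2\varrho^{\alpha-2}\big(1+d+(\alpha-2)|v|^2/\varrho^2\big)\asymp\varrho^{\alpha-2},\qquad |\mathcal L(v_1\varrho^{\alpha-1})|\le C_d\eta^2\varrho^{\alpha-2}.$$
For small $\eta$ we therefore have $\mathcal Lu\asymp\eta\varrho^{\alpha-2}$ and $\partial_{v_1}u\asymp\varrho^{\alpha-1}$. Set
$$\beta=\mathcal Lu/\partial_{v_1}u\asymp\eta/\varrho,\qquad b=-\beta e_1.$$
Then $\mathcal Lu+b\cdot\nabla_vu=0$. Itô's formula on $[s,1]$, with $s\downarrow0$, gives $\mathbb Eu(1,V_1)=0$.

Constants below may depend on $\eta$, but not on $L\in(0,1]$. Put $l=(L\sqrt n)^{-1}$ and $\beta_n=\beta\wedge l^{-1}$, and take $n$ so large that $l\le1$. Itô's formula gives $\mathbb Eu(1,V^n_1)=T_1+T_2$, where
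$$T_1=\mathbb E\int_0^1\big[(\beta-\beta_n)\partial_{v_1}u\big](s,V^n_s)\,ds,$$
$$T_2=\mathbb E\int_0^1\big[\beta_n(s,V^n_s)-\beta_n(s,V^n_{\underline s})\big]\partial_{v_1}u(s,V^n_s)\,ds.$$

The integrand of $T_1$ is nonnegative. For a small constant $c'$, it is at least $cl^{\alpha-2}$ on the event $\{\varrho(s,V^n_s)\le c'l\}$. Since $|V^n_s|\le s/l+|W_s|$, this event has probability at least $\frac12$ for $s\le c''l^2$. Thus $T_1\ge cl^\alpha$.

By homogeneity, $|\nabla_v\beta|\le C\varrho^{-2}$. Also $\varrho\gtrsim l$ wherever $\beta\le l^{-1}$. So $\beta_n(s,\cdot)$ is Lipschitz with constant $C(\sqrt s+l)^{-2}$. Since $\mathbb E|V^n_s-V^n_{\underline s}|\le C\sqrt h=CLl$,
$$|T_2|\le CLl\int_0^\infty(\sqrt s+l)^{-2}s^{(\alpha-1)/2}\,ds\le CL\,l^\alpha.$$
Now fix $L$ small. Then $\mathbb Eu(1,V_1^n)-\mathbb Eu(1,V_1)\ge cn^{-\alpha/2}$.

Finally, $|u(1,v)|\le C(1+|v|)$. Both $|V_1|$ and $|V^n_1|$ are at most $C+|W_1|$, because $|b|\le Ct^{-1/2}$. Cutting off at $|v|=C'\sqrt{\log n}$ with $C'$ large gives
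$$cn^{-\alpha/2}\le C\sqrt{\log n}\,\|\rho_1-\rho_1^n\|_{L^1}+Cn^{-1},$$
which proves (b). ∎

## References

[BJ] O. Bencheikh, B. Jourdain, *Convergence in total variation of the Euler–Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise*, SIAM J. Numer. Anal. 60 (2022), 1701–1740.

[BoJ] K. Bogdan, T. Jakubowski, *Estimates of heat kernel of fractional Laplacian perturbed by gradient operators*, Comm. Math. Phys. 271 (2007), 179–198.

[CF] F. Chiarenza, M. Frasca, *A remark on a paper by C. Fefferman*, Proc. Amer. Math. Soc. 108 (1990), 407–409.

[CR] R. Coifman, R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980), 249–254.

[He] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.

[HLL] Z. Hao, K. Lê, C. Ling, *Weak approximation of kinetic SDEs: closing the criticality gap*, arXiv:2602.18411.

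[JKY] J.-F. Jabir, D. Kinzebulatov, C. Yue, *Kinetic SDEs and kinetic Fokker–Planck equations with critical Morrey-type drifts, and local blow-ups*, arXiv:2610.17319.

[JM1] B. Jourdain, S. Menozzi, *Convergence rate of the Euler–Maruyama scheme applied to diffusion processes with $L^q$–$L^\rho$ drift coefficient and additive noise*, Ann. Appl. Probab. 34 (2024), 1663–1697.

[JM2] B. Jourdain, S. Menozzi, *Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift!*, arXiv:2604.20323.

[LL] K. Lê, C. Ling, *Taming singular stochastic differential equations: a numerical method*, Ann. Probab. 53 (2025), 1764–1824.

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
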